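\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\bar{\sigma}}
\newcommand{\out}[1]{\langle \bs \mid #1 \rangle}
\newcommand{\Pay}{\mathrm{Pay}}
\newcommand{\Flow}{\mathrm{Flow}}
\newcommand{\Succ}{\mathrm{Succ}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\inp}{\mathrm{in}}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{pptn}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{rek}{Remark}
\newtheorem{ex}{Example}

\title{The Optimal Running Time for Subgame-perfect Equilibria\\ in Mean-payoff Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
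\maketitle

\begin{abstract}
The constrained existence problem for subgame-perfect equilibria (SPEs) in mean-payoff games was first solved in doubly exponential time, and was then shown to be NP-complete.
We solve it deterministically in time $(1+n/p)^{O(np)}\cdot L^{O(1)}$, for $n$ vertices, $p$ players and input size $L$.
Under the Exponential Time Hypothesis, this exponent is optimal up to a constant factor throughout the range $3\le p\le n$, even for the mere existence of an SPE.
The dependence on $n$ is thus $2^{\Theta(n^2)}$ in general, and $2^{\Theta(n\log n)}$ for each fixed $p\ge 3$.
The algorithm also handles $\eps$-SPEs and payoffs defined by a limit superior, and we extend NP-completeness to such payoffs.
\end{abstract}

\section{Introduction}

A Nash equilibrium (NE) of a sequential game may rest on threats that nobody would want to carry out.
Subgame-perfect equilibria (SPEs) exclude this by asking for an NE after every history.
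In games on finite graphs with mean-payoff objectives, that stronger condition cannot always be met~\cite{SV,Concur}.
One therefore wants to decide whether a given game has an SPE and, more generally, whether it has one whose payoffs lie in given intervals.
Brice, Raskin and van den Bogaard proved that this \emph{constrained existence problem} is decidable in doubly exponential time~\cite{Concur}, and later that it is NP-complete~\cite{Icalp}.

NP-completeness leaves the running time largely undetermined.
It gives a deterministic bound $2^{L^{O(1)}}$, where the input size $L$ includes the bits of the rewards, and it does not separate SPEs from NEs.
This paper determines how the running time depends on the number $n$ of vertices and the number $p$ of players.

\medskip\noindent\textbf{Contributions.~}
Our upper bound is a deterministic algorithm running in time
$$(1+n/p)^{O(np)}\cdot L^{O(1)}$$
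(Theorem~\ref{thm_upper}).
It starts from a characterization of SPE plays by \emph{stable requirements} (Theorem~\ref{thm_char}).
A certificate of stability involves up to $n^2$ choices of subgraphs, each with an accompanying lasso, and trying all of them would be too slow.
We use Helly's theorem to show that only $n$ choices have to be enumerated at any one time.

Our lower bound shows that, under the Exponential Time Hypothesis (ETH), the exponent cannot be improved by more than a constant factor when $3\le p\le n$ (Theorem~\ref{thm_lower}).
It holds for exact SPEs and without payoff constraints.
In particular, a game with $n$ vertices can encode a Subset Sum instance with $\Omega(n^2)$ numbers.
The reduction has $\Theta(n)$ gadgets that share most of their vertices, and each of them makes an independent choice worth $\Theta(p\log(1+n/p))$ bits.

The characterization and the algorithm allow each player to use either the limit inferior or the limit superior of the average reward.
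The results of~\cite{Icalp} are restricted to the limit inferior.
We obtain NP-completeness for the limit superior and for mixed games as well (Theorem~\ref{thm_np}).

\medskip\noindent\textbf{Related works.~}
In~\cite{FP}, Flesch and Predtetchinski characterize SPE plays for payoffs of finite range by an iterative elimination.
In~\cite{Concur}, Brice et al.\ introduce requirements and the negotiation function, whose fixed points describe the SPE plays of mean-payoff games.
The closest work to ours is their paper~\cite{Icalp}.
The idea of punishing a player on a cycle for longer and longer, before switching to a play that satisfies everybody, comes from these two papers.
Our Theorem~\ref{thm_char} is a variant of the witnesses of~\cite{Icalp}, arranged for counting and proved for both kinds of limits.

In~\cite{CSL}, the same authors give a fixed-parameter algorithm for SPEs in parity games.
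In~\cite{Weak}, Brice surveys this line of work and proves NP-completeness for weak SPEs in mean-payoff games.
We know of no earlier bounds on the mean-payoff problem that are tight in $n$ and $p$.

In~\cite{UW}, Ummels and Wojtczak prove that the constrained existence problem for pure NEs is NP-complete.
We use their description of payoff vectors by flows; see also~\cite{ADMW,CDEHR}.
Our use of Helly's theorem is the one familiar from generalized linear programming~\cite{Amenta}.

In~\cite{EPRY}, Etessami et al.\ reduce zero-sum games to finding a fixed point of a monotone map, and show that finding the \emph{least} fixed point is NP-hard, by letting one number encode a whole truth assignment.
Both ideas are used below.
Hardness results for linear systems with minima and maxima appear in~\cite{CLSS}.

\medskip\noindent\textbf{Structure of the paper.~}
Sect.~2 fixes the definitions and lists the results that we cite.
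Sect.~3 defines stable requirements, and Sect.~4 links them to SPEs.
Sect.~5 computes the least stable requirement.
Sect.~6 presents the reduction.
Sect.~7 derives the complexity bounds.
The detailed proofs are in the appendices.

\section{Background}

We write $[m]=\{1,\dots,m\}$. Logarithms are in base $2$, and vectors are compared componentwise.

\begin{defi}[Mean-payoff game]
A \emph{game} $G$ consists of a finite set $\Pi$ of players, a finite directed graph $(V,E)$ without dead ends, a partition $(V_i)_{i\in\Pi}$ of $V$, an initial vertex $v_0$, and rewards $r:E\to\Q^\Pi$.
Player $i$ \emph{owns} the vertices of $V_i$.
\emph{Plays} are infinite paths, and \emph{histories} are finite paths from $v_0$.

Each player is an \emph{inf-player} or a \emph{sup-player}.
The payoff $\mu_i(\rho)$ of a play $\rho$ is, accordingly, the limit inferior or the limit superior of $\frac1t\sum_{k<t}r_i(\rho_k\rho_{k+1})$.
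The game is \emph{standard} if all players are inf-players.
\end{defi}

The games of~\cite{Concur,Icalp} are the standard ones.
Payoffs do not depend on finite prefixes.
We assume that every vertex is reachable from $v_0$.

\begin{defi}[$\eps$-SPE]
A \emph{strategy profile} $\bs$ maps each history to a successor of its last vertex.
We write $\out{h}$ for the play that starts at the last vertex of $h$ and follows $\bs$ after $h$.
A path is \emph{compatible with $\bs_{-i}$ after $h$} if it starts there and follows $\bs$ at all vertices outside $V_i$.

For $\eps\ge0$, the profile $\bs$ is an \emph{$\eps$-SPE} if $\mu_i(\eta)\le\mu_i(\out{h})+\eps$ for every history $h$, every player $i$, and every play $\eta$ compatible with $\bs_{-i}$ after $h$.
The play $\out{v_0}$ is then an \emph{$\eps$-SPE play}.
An \emph{SPE} is a $0$-SPE.
\end{defi}

\begin{defi}[Constrained existence problem]
Given $G$, a rational $\eps\ge0$ and $x^-,x^+\in\Q^\Pi$, is there an $\eps$-SPE play $\rho$ with $x^-\le\mu(\rho)\le x^+$?
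\end{defi}

Throughout, $L$ is the size of the input with numbers in binary, $n=|V|$, and $p$ is the number of players who own a vertex.
We set $D=\prod_{i\in\Pi}(|V_i|+1)$.
Expanding the product and using the AM--GM inequality gives
$$n+1\le D\le(1+n/p)^p.$$

Let $K\subseteq V$ induce a strongly connected subgraph with at least one edge.
We write $\Pay(K)$ for the set of payoff vectors of the plays that stay in $K$.
The following lemma is essentially known~\cite{ADMW,CDEHR,UW}.

\begin{lm}[App.~\ref{pf_pay}]\label{lm_pay}
The set $\Pay(K)$ is a polytope. It is the projection of the solution set of a system of linear inequalities that can be computed in polynomial time.
\end{lm}

Besides polynomial-time linear programming~\cite{Schrijver}, we use the following results.

\begin{pptn}[Positional determinacy~\cite{EM}]\label{p_pos}
In a finite two-player zero-sum mean-payoff game, each player has a positional strategy that is optimal from every vertex.
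\end{pptn}

\begin{pptn}[Helly's theorem]\label{p_helly}
If finitely many convex subsets of $\R^n$ have an empty intersection, then so do some $n+1$ or fewer of them.
\end{pptn}

\begin{pptn}[Weight reduction~\cite{FT}]\label{p_ft}
Given $a\in\Q^m$ and a positive integer $N$, one can compute in polynomial time a vector $a'\in\Z^m$ with $\|a'\|_\infty\le2^{4m^3}N^{m(m+2)}$, such that $a\cdot b$ and $a'\cdot b$ have the same sign for all $b\in\Z^m$ with $\|b\|_1<N$.
\end{pptn}

\begin{pptn}[Nested binary search~\cite{DQY}]\label{p_dqy}
For $M\ge1$, some fixed point of a monotone map from $\{0,\dots,M\}^d$ to itself can be found in time $(2+\log M)^{O(d)}$, where an evaluation of the map counts as one step.
\end{pptn}

ETH asserts that, for some $c>0$, 3-SAT on $m$ variables cannot be solved in time $O(2^{cm})$.
The sparsification lemma and the textbook reduction to Subset Sum give the following consequence.

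\begin{pptn}[\cite{IPZ}]\label{p_eth}
Under ETH, there is $c_0>0$ such that Subset Sum instances with $m$ numbers and size $L$ cannot be decided in time $2^{c_0m}L^{O(1)}$.
\end{pptn}

\section{Rankings, plans and stability}

We fix a game and a number $\eps\ge0$.

\subsection{Rankings and zones}

\begin{defi}[Requirement~\cite{Concur}]
A \emph{requirement} is a vector $\lambda\in\R^V$.
A play $\rho$ is \emph{$\lambda$-consistent} if $\mu_i(\rho)\ge\lambda(v)$ for every player $i$ and every $v\in V_i$ that $\rho$ visits.
\end{defi}

We will look for requirements $\theta$ such that $\theta(v)$ bounds what the owner of $v$ can obtain by deviating at $v$.
The prescribed plays should then be $(\theta-\eps)$-consistent.

\begin{defi}[Ranking]
A \emph{ranking} consists of a total preorder $\preceq$ on each set $V_i$.
Its \emph{classes} are the equivalence classes of these preorders.
A set $W\subseteq V$ is \emph{initial} if $v\in W$ and $u\preceq v$ imply $u\in W$.

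We write $\Theta$ for the set of requirements $\theta$ such that $u\preceq v$ implies $\theta(u)\le\theta(v)$.
Such a requirement has a single value $\theta(T)$ on each class $T$.
\end{defi}

There are at most $n^n$ rankings, and each has at most $D$ initial sets.
The next definitions are relative to a ranking.

\begin{defi}[Zone]
A \emph{zone} is a pair $Z=(W,K)$, where $W$ is initial and $K$ is a strongly connected component, with at least one edge, of the subgraph induced by $W$.
Its \emph{basin} is the set of vertices of $W$ from which $K$ can be reached within $W$.

A vector $x\in\Pay(K)$ is \emph{$\theta$-acceptable in $Z$} if $x_j\ge\theta(v)-\eps$ for every player $j$ and every $v\in W\cap V_j$.
For a class $T\subseteq V_i$, we say that $Z$ is a zone \emph{for $T$} if $v\preceq T$ for all $v\in W\cap V_i$, and we set
$$P(T,Z)=\{\theta\in\Theta\mid\text{some vector $x$ that is $\theta$-acceptable in $Z$ has }x_i\le\theta(T)\}.$$
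\end{defi}

There are at most $nD$ zones, and by Lemma~\ref{lm_pay} each $P(T,Z)$ is a polyhedron.

\begin{rek}
The \emph{zone of a play} $\rho$ is the pair $(W,K)$, where $W$ is the least initial set containing the vertices of $\rho$, and $K$ is the component in which $\rho$ eventually stays.
The play $\rho$ lies in the basin of its zone.
If $\theta\in\Theta$ and $\rho$ is $(\theta-\eps)$-consistent, then $\mu(\rho)$ is $\theta$-acceptable in that zone.
Conversely, a vector that is $\theta$-acceptable in a zone is the payoff of a $(\theta-\eps)$-consistent play from any vertex of its basin.
\end{rek}

\subsection{Plans}

A \emph{lasso} is a path with distinct vertices, together with an edge from its last vertex to one of its vertices.
For a class $T$, let $\Succ(T)$ be the set of successors of the vertices of $T$.

\begin{defi}[Plan, value]
Let $T\subseteq V_i$ be a class.
A \emph{plan} for $T$ is a map $f$ that assigns to each $w\in\Succ(T)$ a zone for $T$ whose basin contains $w$.
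A \emph{lasso family} $\ell$ for $f$ assigns to each such $w$ a lasso $\ell_w$ that starts at $w$ and lies in the basin of $f(w)$.

The graph $H_\ell$ has a vertex $(w,v)$ for each $w\in\Succ(T)$ and each $v$ on $\ell_w$. Its edges are:
\begin{itemize}
\item $(w,v)\to(w,v')$, with reward $r_i(vv')$, for each edge $vv'$ of $\ell_w$;
\item the \emph{deviation edges} $(w,u)\to(w',w')$, with reward $r_i(uw')$, for $u\in T$ on $\ell_w$ and $uw'\in E$.
\end{itemize}
The \emph{value} $\val(T,f)$ is the minimum, over the lasso families $\ell$ for $f$, of the largest mean reward of a cycle of $H_\ell$.
\end{defi}

Lasso families exist, since every vertex of a basin has a successor in that basin.
The value of a plan does not depend on any requirement.

\subsection{Stability}

\begin{defi}[Stable requirement]
A requirement $\theta\in\Theta$ is \emph{stable at $T$} if there is a plan $f$ for $T$ such that
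$$\val(T,f)\le\theta(T)\qquad\text{and}\qquad\theta\in P(T,f(w))\ \text{ for all }w\in\Succ(T).$$
It is \emph{stable} if it is stable at every class.
\end{defi}

The first condition deals with a player who deviates infinitely often, and the second with a player who eventually stops.

\begin{ex}
Consider the following standard game from~\cite{Concur}, with $\eps=0$.
Player $1$ owns $a$ and player $2$ owns $b$.
The loops on $a$ and $b$ have rewards $(0,1)$ and $(1,0)$, and the edges $ab$ and $ba$ have reward $(2,2)$.
The requirement $\theta=(1,1)$ is stable.
For the class $\{a\}$, use the zone $(V,V)$, the acceptable vector $(1,1)$, and the two loops as lassos.
The cycles of $H_\ell$ then have means $0$ and $1$.
The class $\{b\}$ is symmetric.
Note that the lassos themselves are not $\theta$-consistent.
\end{ex}

\section{Link between stability and SPEs}

\begin{thm}[App.~\ref{pf_char}]\label{thm_char}
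A play from $v_0$ is an $\eps$-SPE play if and only if it is $(\theta-\eps)$-consistent for some requirement $\theta$ that is stable for some ranking.
\end{thm}

In the equilibrium that we construct, a deviation at time $t$ is answered by following a lasso for $t^2$ steps, and then a play with an acceptable payoff.

\section{Computing the least stable requirement}

The value of a plan is defined by a zero-sum game with up to $n^2$ vertices.
Deviations only lead to $n$ of them, and this gives the following bound.

\begin{lm}[App.~\ref{pf_val}]\label{lm_val}
The value of a plan can be computed in time $n^{O(n)}L^{O(1)}$.
\end{lm}

A class has at most $(nD)^n=D^{O(n)}$ plans, so we can list all plans with their values.
We cannot afford to list all combinations of one plan per class.
Instead, we use the plan values to cut $\R^V$ into boxes.
Inside a box, it is known which plans have a small enough value, and by Helly's theorem a least point is determined by $n$ constraints.
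Either that point is stable, or it shows that we may move to a higher box.

\begin{lm}[App.~\ref{pf_least}]\label{lm_least}
For a given ranking, the set of stable requirements is empty or has a least element.
In time $D^{O(n)}L^{O(1)}$, one can decide which case holds and compute that element, which has polynomial bit size.
\end{lm}

\section{Encoding Subset Sum in mean-payoff games}\label{sec_red}

\subsection{Systems of monotone rules}

\begin{defi}[System]
Let $s\ge1$ and $q\ge2$.
An \emph{$(s,q)$-system} has a finite set $X$ of variables, split into two \emph{sides}.
Each variable $o$ has two inputs $\inp_1(o),\inp_2(o)$ on the other side, a factor $\kappa_o\in\{0,1,2\}$, an integer $d_o$, and a table of integers $(c_{o,j,t})_{j\in[s],t\in[q]}$.
Every variable must be reachable from every other one by repeatedly taking inputs.

For $z\in[q]^s$, let $c_o(z)=\sum_jc_{o,j,z_j}$.
A \emph{solution} is a vector $\xi\in\R^X$ such that, for each $o$, some $z\in[q]^s$ satisfies
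\begin{equation}\label{eq_rule}
\xi_o\ \ge\ \kappa_o\max\big\{\xi_{\inp_1(o)}-c_o(z),\ \ \xi_{\inp_2(o)}+c_o(z)-d_o\big\}.
\end{equation}
It is \emph{$B_0$-tight} if the tuples $z$ can be chosen so that all these inequalities are equalities, and all the maxima and all the $\xi_o$ lie in $[-B_0,B_0]$.
\end{defi}

\begin{lm}[App.~\ref{pf_system}]\label{lm_system}
Let $N,s\ge1$, and let $q\ge2$ be a power of two.
From a Subset Sum instance with at most $Ns\log q$ numbers, one can compute an $(s,q)$-system with $4N$ variables and a positive integer $B_0$, in time polynomial in $N$, $s$, $q$ and the size of the instance.
If the instance is positive, the system has a $B_0$-tight solution.
Otherwise it has no solution.
\end{lm}

\subsection{Units and addresses}

We now turn a system and a bound $B_0$ into a standard game.
Players $1$, $2$ and $3$ will carry the values of the variables.
Set
$$g=\big\lceil\sqrt{|X|}\,\big\rceil,\qquad B=2B_0+s\max|c_{o,j,t}|+\max|d_o|,\qquad\Delta=10B,\qquad\Omega=5g\Delta+sq^2.$$
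Give the variables distinct labels $(a_o,b_o)$, taken from $[g]^2$ on one side and from $\{g+1,\dots,2g\}^2$ on the other.

Each variable $o$ yields three \emph{units}.
The \emph{main unit}, also written $o$, has colour $\col(o)=3$ and \emph{reads} two \emph{copy units} $o^1$ and $o^2$.
The copy unit $o^i$ has colour $i$ and reads the main unit $\inp_i(o)$.

Each unit $u$ has an \emph{address} $A(u)\in(\Delta\Z)^3$ whose coordinates sum to $0$.
We set $A(o)=\Delta\cdot(a_o,b_o,-a_o-b_o)$.
The address $A(o^i)$ agrees with $A(o)$ on coordinate $i$, and with $A(\inp_i(o))$ on coordinate $3$.
The addresses of main units on opposite sides differ in all three coordinates. Therefore:
\begin{equation}\label{eq_addr}
\text{if $u$ reads $u'$, then }A(u)\ne A(u')\text{ and }A_{\col(u')}(u)=A_{\col(u')}(u').
\end{equation}
A value $\xi$ of the unit $u$ will be represented by the payoff $A_{\col(u)}(u)+\xi$ of player $\col(u)$.
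The addresses are what prevents units from interfering when they share vertices.

\subsection{Building blocks}

A \emph{sink} is a vertex of player $1$ whose only outgoing edge is a loop.
The sink $\bot$ pays $-\Omega$ to everybody.
The other vertices are arranged in paths called \emph{corridors}, and are of three kinds.
\begin{itemize}
\item A \emph{free vertex} is owned by player $1$, $2$ or $3$, and has an extra edge to $\bot$.
\item A \emph{$(j,c)$-test} is owned by player $j$. It has an extra edge to a private sink that pays $c$ to player $j$ and $-\Omega$ to the others.
\item A \emph{reader} of the unit $u$ is owned by player $\col(u)$, and has an extra edge to the vertex $e(u)$ defined below. The next vertex of its corridor has an extra edge to a sink that pays $\Omega$ to player $\col(u)$ and $-\Omega$ to the others.
\end{itemize}

Each unit $u$ has an \emph{entry corridor}.
It contains first the three tests $(k,A_k(u)-B)$ for $k=1,2,3$, in an order in which that of player $\col(u)$ is not first.
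Then it contains one reader for each unit that $u$ reads.
Its first vertex $e(u)$ is its first test.
As an exception, the sink of this first test pays $+\Omega$ to player $\col(u)$.

We specify a corridor by its list of tests and readers, and insert free vertices so that:
\begin{itemize}
\item in the corridor, the neighbours of tests and readers are free;
\item consecutive vertices have different owners, and so do the two neighbours of a reader;
\item the last vertex is a free vertex of player $2$ and, except in entry corridors, the first vertex is a free vertex of player $1$.
\end{itemize}
Three free vertices per gap are enough, so all our corridors have constant length.
To \emph{link} a corridor to another is to add an edge from the last vertex of the former to the first vertex of the latter.

A \emph{grid} consists of corridors called \emph{rows} and \emph{columns}.
Every row is linked to every column, and every column to every row.
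Each pair (row, column), called a \emph{cell}, has a vector $R\in\Z^\Pi$.
The link from the row to the column has as reward $R$ times the total number of vertices of the two corridors.
The other edges inside the grid have reward $0$.
Thus, for a play that stays in a grid, every accumulation point of the average reward is a convex combination of the vectors of the cells used.
Conversely, every convex combination of cell vectors is the limit average of a play that uses only those cells.

Edges that are neither inside a grid nor loops on sinks give the reward $\Omega$ to everybody.

\subsection{The two games}

The entry corridor of a copy unit $u$ is linked to the row of a private grid with one row, two columns $\eta=\pm1$, and no tests.
The cell $\eta$ pays $A(u)+\eta B_0(1,1,1)$ to players $1,2,3$, and $0$ to any other player.

For the main units, define for $j\in[s]$, $t\in[q]$ and $\eta=\pm1$ the vector
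$$R(o,j,t,\eta)=A(o)+\big(\eta B_0+s\,c_{o,j,t},\ \ \eta B_0-s\,c_{o,j,t}+d_o,\ \ \kappa_o\eta B_0\big).$$
There are two ways of completing the construction.

\begin{defi}[The game $G^{\mathrm{many}}$]
Add two players $j^+$ and $j^-$ for each $j\in[s]$.
For $j\in[s]$ and $t\in[q]$, the \emph{selector} $(j,t)$ is a corridor with the tests $(j^+,t)$ and $(j^-,-t^2)$.
The entry corridor of every main unit is linked to all selectors $(1,t)$.
For $j<s$, each selector $(j,t)$ is linked to all selectors $(j+1,t')$.
Each selector $(s,t)$ is linked to all rows of one \emph{shared grid}.

That grid has a row for each variable $o$, with the tests $(1,A_1(o)-B)$ and $(2,A_2(o)-B)$.
It has a column without tests for each triple $(j,t,\eta)$.
The corresponding cell pays $R(o,j,t,\eta)$ to players $1,2,3$.
It pays $st$ to $j^+$, $-st^2$ to $j^-$, and $0$ to the remaining players.
\end{defi}

\begin{defi}[The game $G^{\mathrm{three}}$, for $s=1$]
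The only players are $1,2,3$.
There is one \emph{shared grid} for each $t\in[q]$, and the entry corridor of every main unit is linked to all rows of these grids.

Grid $t$ has a row for each $a\in[2g]$, with the test $(1,a\Delta-B)$.
It has a column for each $(b,\eta)\in[2g]\times\{\pm1\}$, with the test $(2,b\Delta-B)$.
The corresponding cell pays $R(o,1,t,\eta)$ if $(a,b)$ is the label of a variable $o$, and $\Delta\cdot(a,b,-a-b)$ otherwise.
\end{defi}

In both games the initial vertex is $e(o_0)$, for an arbitrary variable $o_0$, and all payoffs lie in $[-\Omega,\Omega]$.
The game $G^{\mathrm{many}}$ has $2s+3$ players and $O(|X|+sq)$ vertices.
The game $G^{\mathrm{three}}$ has $O(|X|+q\sqrt{|X|})$ vertices.

\begin{lm}[App.~\ref{pf_game}]\label{lm_game}
In both games, the following holds.
\begin{enumerate}
\item If the system has a $B_0$-tight solution, then some SPE gives player $3$ at most $\Omega-1$.
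\item If some SPE gives player $3$ less than $\Omega$, then the system has a solution.
\end{enumerate}
\end{lm}

\section{Conclusion: algorithm and complexity}

The algorithm goes through all rankings.
For each, it computes the least stable requirement $\theta$, if there is one, by Lemma~\ref{lm_least}.
Then, for each zone whose basin contains $v_0$, it decides by linear programming whether some $\theta$-acceptable vector lies between $x^-$ and $x^+$.
It accepts if one of these programs is feasible.

Lowering a requirement preserves consistency.
Hence the algorithm is correct by Theorem~\ref{thm_char} and the remark on the zone of a play.
There are at most $n^n\le D^n$ rankings, which proves:

\begin{thm}\label{thm_upper}
For every mix of inf-players and sup-players, the $\eps$-SPE constrained existence problem can be solved deterministically in time
$$\Big(\prod_{i\in\Pi}(|V_i|+1)\Big)^{O(n)}L^{O(1)}\ \le\ (1+n/p)^{O(np)}L^{O(1)}.$$
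\end{thm}

Lemmas~\ref{lm_system} and~\ref{lm_game} give the matching lower bound.

\begin{thm}[App.~\ref{pf_lower}]\label{thm_lower}
Under ETH, there is a constant $c>0$ with the following property.
Let $p(\cdot)$ be a polynomial-time computable function with $3\le p(n)\le n$ and $p(n+1)\le2p(n)$ for all $n\ge3$.
Then no algorithm decides the existence of an SPE, in standard games with $n$ vertices and at most $p(n)$ players, in time
$$(1+n/p(n))^{c\,n\,p(n)}L^{O(1)}.$$
\end{thm}

In particular, ETH excludes time $2^{o(n^2)}L^{O(1)}$ in general, and time $n^{o(n)}L^{O(1)}$ for three players.

\begin{rek}
In standard games, the NE plays are the plays consistent with the zero-sum values~\cite{UW,Concur}.
Those values can be computed in time $2^{O(n)}L^{O(1)}$~\cite{LP}.
Enumerating zones then solves the constrained existence problem for NEs within the same bound.
Under ETH, the SPE problem is therefore strictly harder as a function of $n$, although both problems are NP-complete.
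\end{rek}

The same tools extend the main theorem of~\cite{Icalp} beyond standard games.

\begin{thm}[App.~\ref{pf_np}]\label{thm_np}
For every mix of inf-players and sup-players, the $\eps$-SPE constrained existence problem is in NP.
The existence of an SPE is NP-hard when all players are sup-players.
\end{thm}

Theorem~\ref{thm_lower} does not cover $p=2$: we do not know whether the bound $n^{O(n)}L^{O(1)}$ is optimal there.
Its proof also uses inf-players and rewards written in binary, so faster algorithms are not excluded for unary rewards or for games with sup-players only.

\appendix

\section{Proof of Lemma~\ref{lm_pay}}\label{pf_pay}

\begin{proof}
Let $\Flow(K)$ be the set of vectors $\sum_e\phi_e\,r(e)$, where $\phi$ is a nonnegative circulation of total mass $1$ on the edges of $K$.
We show that $x\in\Pay(K)$ if and only if there are points $z^k\in\Flow(K)$, for $k\in\Pi$, such that for all $k$:
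$$z^k_k=x_k,\qquad z^k_j\ge x_j\text{ for each inf-player }j,\qquad z^k_j\le x_j\text{ for each sup-player }j.$$
This is the required linear system, and its solution set is bounded.

Every accumulation point of the average reward of a play in $K$ lies in $\Flow(K)$.
If the play has payoff $x$, take for $z^k$ an accumulation point whose coordinate $k$ is $x_k$.

Conversely, let the points $z^k$ be given, and let the sequence $k(1),k(2),\dots$ run through $\Pi$ cyclically.
A circulation decomposes into cycles, and $K$ is strongly connected.
Hence there are closed walks $\gamma_m$, all from the same vertex, whose mean rewards are within $1/m$ of $z^{k(m)}$.
In phase $m$, repeat $\gamma_m$ until the overall average is within $2/m$ of $z^{k(m)}$ and the elapsed time exceeds $m$ times the length of $\gamma_{m+1}$.
During phase $m+1$, the average stays within $O(1/m)$ of the segment from $z^{k(m)}$ to $z^{k(m+1)}$.
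So each $z^k$ is an accumulation point, and all accumulation points lie in the convex hull of the $z^k$.
The payoff of this play is $x$.
\end{proof}

\section{Proof of Theorem~\ref{thm_char}}\label{pf_char}

Each direction is a separate lemma.

\begin{lm}
If $\bs$ is an $\eps$-SPE, then there are a ranking and a stable requirement $\theta$ such that every play $\out{h}$ is $(\theta-\eps)$-consistent.
\end{lm}

\begin{proof}
For a history $h$ ending in $V_i$, let $b(h)$ be the supremum of $\mu_i$ over the plays compatible with $\bs_{-i}$ after $h$.
Let $\theta(u)$ be the infimum of $b(h)$ over the histories ending in $u$.
Every play $\out{h}$ is $(\theta-\eps)$-consistent, because $\bs$ is an $\eps$-SPE.
Rank the vertices of each player by their values under $\theta$.

Fix a class $T\subseteq V_i$ and put $\alpha=\theta(T)$.
Call a zone $Z$ for $T$ \emph{good} if $\theta\in P(T,Z)$.
There are finitely many zones, and the acceptable vectors of a zone form a compact set.
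So every sufficiently small $\delta>0$ has two properties:
\begin{enumerate}
\item[(a)] $\theta$ takes no value in $(\alpha,\alpha+\delta]$;
\item[(b)] a zone for $T$ that has a $\theta$-acceptable vector $x$ with $x_i\le\alpha+\delta$ is good.
\end{enumerate}

\emph{The equilibrium provides good zones.}
Take such a $\delta$, and let $w\in\Succ(T)$.
Choose a predecessor $u\in T$ of $w$, and a history $h$ ending in $u$ with $b(h)\le\alpha+\delta$.
Let $h'$ be any extension of $h$ that is compatible with $\bs_{-i}$ after $h$, and let $\eta=\out{h'}$.
Then $\mu_i(\eta)\le\alpha+\delta$.
The quantity $b$ cannot increase along such extensions, so every $v\in V_i$ on $\eta$ has $\theta(v)\le\alpha+\delta$.
By (a), the zone of $\eta$ is a zone for $T$, and by (b) it is good.
Taking $h'=hw$ shows that $w$ lies in the basin of a good zone.

\emph{A finite zero-sum game.}
Define a mean-payoff game $\Gamma$ between Min and Max as follows, where $Z$ ranges over the good zones and $v$ over the basin of $Z$.
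\begin{itemize}
\item At $w\in\Succ(T)$, Min moves to some $(Z,w)$, with weight $0$.
\item At $(Z,v)$, Max may move to $(Z,v)'$, with weight $0$. If $v\in T$, he may instead move to any $w$ with $vw\in E$, with weight $r_i(vw)-\alpha$.
\item At $(Z,v)'$, Min moves to some $(Z,v')$ with $vv'\in E$, with weight $r_i(vv')-\alpha$.
\end{itemize}
A play of $\Gamma$ traces a play of $G$, at the rate of one edge every two moves.

From $w$, with $\delta$ and $h$ as above, Min can imitate $\bs$ after $hw$.
Whenever she must choose a zone, she chooses the zone of the play that $\bs$ prescribes after the history traced so far.
She then follows that play until Max sends her back to $\Succ(T)$.
The traced play is compatible with $\bs_{-i}$ after $h$, so it gives player $i$ at most $\alpha+\delta$.
Whichever limit player $i$ uses, the limit inferior of the average weight in $\Gamma$ is at most $\delta/2$.
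As $\delta$ is arbitrarily small, every $w\in\Succ(T)$ has value at most $0$ in $\Gamma$.

\emph{The plan.}
By Proposition~\ref{p_pos}, Min has a positional strategy under which every closed walk reachable from $\Succ(T)$ has weight at most $0$.
Let $f(w)$ be the zone that it chooses at $w$.
Let $\ell_w$ be the lasso that it traces from $(f(w),w)$ when Max always moves from $(Z,v)$ to $(Z,v)'$.
The map $(w,v)\mapsto(f(w),v)$ turns every cycle of $H_\ell$ into such a closed walk.
Hence $\val(T,f)\le\alpha$.
All zones $f(w)$ are good, so $\theta$ is stable at $T$.
\end{proof}

\begin{lm}
If $\theta$ is stable for some ranking, then every $(\theta-\eps)$-consistent play $\rho$ from $v_0$ is an $\eps$-SPE play.
\end{lm}

\begin{proof}
For each class $T\subseteq V_i$, fix a plan $f^T$ that witnesses stability, and a lasso family $\ell^T$ that attains its value.
For each $w\in\Succ(T)$, fix a play $\chi^T_w$ in the component of $f^T(w)$, whose payoff is $\theta$-acceptable in that zone and gives player $i$ at most $\theta(T)$.

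\emph{Construction of $\bs$.}
The players start by following $\rho$.
Suppose that the $t$-th edge played leaves the currently prescribed play, and that this edge is $uw$ with $u$ in the class $T$.
The new prescribed play follows $\ell^T_w$ for $t^2$ steps.
It then takes a shortest path, inside the basin of $f^T(w)$, to the first vertex of $\chi^T_w$, and continues with $\chi^T_w$.

The new play is $(\theta-\eps)$-consistent.
It gives the owner $i$ of $T$ at most $\theta(T)$, and each vertex $v\in V_i$ on it satisfies $v\preceq T$.

\emph{Such a profile is an $\eps$-SPE.}
All prescribed plays are $(\theta-\eps)$-consistent.
So it suffices to show that if player $i$ deviates at a vertex of $T$, and the others follow $\bs$ from then on, then player $i$ gets at most $\theta(T)$.

The classes at which player $i$ successively deviates are non-increasing for $\preceq$.
If there is a last deviation, the claim follows at once.
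Otherwise, from some time on, all deviations occur in one class $T'\preceq T$.
Put $\alpha=\theta(T')\le\theta(T)$ and $H=H_{\ell^{T'}}$, and give each edge the weight $r_i-\alpha$.
The cycles of $H$ have weight at most $0$.
Hence some constant $C\ge0$ bounds from above the weight of every path of $H$, and of every path of $G$ with at most $n$ edges.

An \emph{excursion} is a part of the play that begins when one of the phases of $t^2$ lasso steps has been completed, and ends with the next deviating edge.
Apart from a finite prefix, each maximal part of the play outside the excursions is traced by a path of $H$, and so has weight at most $C$.
If there are finitely many excursions, player $i$ therefore gets at most $\alpha$.
Suppose that there are infinitely many.
\begin{itemize}
\item Let $i$ be an inf-player.
When an excursion begins at time $t+t^2$, the total weight so far is at most $Ct+C$.
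So the limit inferior of the average weight is at most $0$.
\item Let $i$ be a sup-player, and let $\delta>0$.
There are finitely many plays $\chi^{T'}_w$, and each has an average weight whose limit superior is at most $0$.
So there is a constant $C_\delta$ such that every prefix of length $m$ of an excursion has weight at most $\delta m+C_\delta$.
The starting times of successive excursions at least double, so $O(\log t)$ excursions begin before time $t$.
The total weight at time $t$ is thus at most $\delta t+O(\log t)$.
Hence the limit superior of the average weight is at most $\delta$, for every $\delta>0$.
\end{itemize}
In both cases player $i$ gets at most $\alpha$.
\end{proof}

\section{Proof of Lemma~\ref{lm_val}}\label{pf_val}

\begin{proof}
Let $f$ be a plan for $T\subseteq V_i$.
Its value is the mean of a cycle with at most $n^2$ edges, hence a rational of polynomial bit size.
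By binary search and rational rounding~\cite{Schrijver}, it suffices to decide whether $\val(T,f)\le\alpha$, for polynomially many rationals $\alpha$ of polynomial size.

\emph{Reducing the weights.}
Apply Proposition~\ref{p_ft} to the vector $a=(r_i(e)-\alpha)_{e\in E}$ with $N=n^2+1$, and give each edge $e$ the weight $\omega(e)=(n^2+1)a'(e)-1$.
These weights have $n^{O(1)}$ bits.
A nonempty walk with at most $n^2$ edges has negative weight if its mean reward is at most $\alpha$, and positive weight otherwise.
Thus $\val(T,f)\le\alpha$ if and only if, for some lasso family $\ell$, all simple cycles of $H_\ell$ are negative.

\emph{A monotone map.}
Let $\mathcal L_w$ be the set of lassos from $w$, in the basin of $f(w)$, whose own cycle is negative.
It has $n^{O(n)}$ elements.
An \emph{exit} $e$ of a lasso is its initial simple path to a vertex $u\in T$, followed by an edge $uw'\in E$.
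We write $\omega(e)$ for its weight and set $\mathrm{end}(e)=w'$.
An exit has at most $n$ edges.

Let $M=n^2\max_{e\in E}|\omega(e)|+1$.
For $\phi\in\{0,\dots,M\}^{\Succ(T)}$, define
$$\Phi(\phi)(w)=\min\Big\{M,\ \min_{l\in\mathcal L_w}\ \max\big(\{0\}\cup\{\omega(e)+\phi(\mathrm{end}(e))\mid e\text{ is an exit of }l\}\big)\Big\},$$
where $\min\emptyset=+\infty$.
The map $\Phi$ is monotone, and $\log M=n^{O(1)}$.
By Proposition~\ref{p_dqy}, we can find a fixed point $\phi$ in time $n^{O(n)}$.
We claim that $\val(T,f)\le\alpha$ if and only if $\phi(w)<M$ for all $w$.

Suppose that $\phi(w)<M$ for all $w$, and choose lassos $\ell_w$ that attain the inner minima.
Every exit $e$ of $\ell_w$ satisfies $\omega(e)\le\phi(w)-\phi(\mathrm{end}(e))$.
A simple cycle of $H_\ell$ is either the cycle of a lasso or a concatenation of exits.
In both cases its weight is at most $0$, and hence negative.

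Conversely, suppose that all simple cycles of some $H_\ell$ are negative, and that $\phi(w)=M$ for some $w$.
Whenever $\phi(w')>0$, some exit $e$ of $\ell_{w'}$ satisfies $\phi(w')\le\omega(e)+\phi(\mathrm{end}(e))$.
Follow such exits from $w$.
No element of $\Succ(T)$ can be reached twice, since that would give a closed walk of $H_\ell$ with nonnegative weight.
So we reach a zero of $\phi$ after fewer than $n$ exits.
Summing the inequalities gives $M\le n^2\max_{e\in E}|\omega(e)|$, a contradiction.
\end{proof}

\section{Proof of Lemma~\ref{lm_least}}\label{pf_least}

\begin{proof}
Let $S_T$ be the set of requirements that are stable at $T$, and let $S=\bigcap_TS_T$.
Each $S_T$ is a finite union of polyhedra, and hence closed.
Lowering a requirement keeps acceptable vectors acceptable. Therefore:
\begin{equation}\label{eq_mono}
\text{if }\theta\in S_T,\ \ \theta'\in\Theta,\ \ \theta'\le\theta\ \text{ and }\ \theta'(T)=\theta(T),\ \text{ then }\theta'\in S_T.
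\end{equation}

If some class has no plan, then $S$ is empty.
Otherwise, use Lemma~\ref{lm_val} to list the values $c_1<\dots<c_m$ of all plans of all classes, and put $c_{m+1}=+\infty$.
We have $m\le n(nD)^n$.
After this step, membership of a rational vector of polynomial size in $S_T$ can be tested in time $D^{O(n)}L^{O(1)}$, by trying all plans for $T$.

\emph{Relaxations.}
For a map $k$ from the classes to $[m]$, set
\begin{align*}
\Theta^k&=\{\theta\in\Theta\mid\theta(T)\ge c_{k(T)}\text{ for all }T\},\\
S^k&=\{\theta\in\Theta^k\mid\text{for all }T,\text{ either }\theta(T)\ge c_{k(T)+1}\text{ or }\theta\in S_T\}.
\end{align*}
The set $S^k$ is closed and bounded below.
It is also closed under pointwise minimum.
Indeed, on each class the minimum of two requirements agrees with one of them, so~\eqref{eq_mono} applies.
If $S^k$ is nonempty, a point that minimizes the sum of the coordinates is therefore its least element.
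We call it $\theta^k$.

\emph{Computing $\theta^k$.}
Let $\mathcal F$ be the family of the polyhedra
$$\Theta^k\cap P(T,Z)\qquad\text{and}\qquad\{\theta\in\Theta^k\mid\theta(T)\ge c_{k(T)+1}\},$$
for all classes $T$ and all zones $Z$ for $T$.
It has at most $n^2D+n$ members.
Suppose that $S^k\ne\emptyset$.
We claim that $\theta^k$ is the lexicographic minimum of an intersection of at most $n$ members of $\mathcal F$.

For each class $T$ with $\theta^k(T)\ge c_{k(T)+1}$, select the corresponding polyhedron of the second kind.
For each other class $T$, take a plan $f$ that witnesses $\theta^k\in S_T$, and select the polyhedra $\Theta^k\cap P(T,f(w))$ for $w\in\Succ(T)$.
In this case $\val(T,f)\le\theta^k(T)<c_{k(T)+1}$, so $\val(T,f)\le c_{k(T)}$.
Hence every point common to these polyhedra is stable at $T$.

The intersection of all selected polyhedra thus contains $\theta^k$ and is included in $S^k$.
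It is therefore disjoint from the convex set $Y$ of the vectors that are lexicographically smaller than $\theta^k$.
By Proposition~\ref{p_helly}, at most $n+1$ sets, among $Y$ and the selected polyhedra, already have an empty intersection.
One of them is $Y$, since all the others contain $\theta^k$.
This proves the claim.

We enumerate the $D^{O(n)}$ nonempty subfamilies of $\mathcal F$ with at most $n$ members.
By Lemma~\ref{lm_pay}, each intersection is the projection of a polyhedron with a description of polynomial size.
If it is nonempty, its lexicographic minimum has polynomial bit size and can be computed in polynomial time.
We keep the minima that belong to $S^k$.
If none is kept, then $S^k$ is empty.
Otherwise $\theta^k$ is the least of them.
This takes time $D^{O(n)}L^{O(1)}$.

\emph{Moving through the boxes.}
We maintain a map $k$ with $S\subseteq\Theta^k$, and hence $S\subseteq S^k$.
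This holds initially for the constant map $k=1$.
In each round, we compute $\theta^k$ and distinguish three cases.
\begin{itemize}
\item If $S^k$ is empty, then so is $S$, and we stop.
\item If $\theta^k(T)<c_{k(T)+1}$ for all $T$, then $\theta^k\in S$. It is then the least element of $S$, and we stop.
\item Otherwise, $\theta^k(T)\ge c_{k(T)+1}$ for some $T$, which forces $k(T)<m$. Every $\theta\in S$ satisfies $\theta\ge\theta^k$, so we can increase $k(T)$ by one and keep the invariant.
\end{itemize}
There are at most $nm=D^{O(n)}$ rounds.
\end{proof}

\section{Proof of Lemma~\ref{lm_system}}\label{pf_system}

\begin{proof}
Pad the instance with zeros, and split its numbers into blocks of size $\log q$, indexed by $(k,j)\in[N]\times[s]$.
Let $w_{k,j,1},\dots,w_{k,j,q}$ be the subset sums of block $(k,j)$.
Subtract the target from each $w_{1,1,t}$, and put $w_k(z)=\sum_jw_{k,j,z_j}$.
The instance is positive if and only if $\sum_kw_k(z^k)=0$ for some $z^1,\dots,z^N\in[q]^s$.

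\emph{The numbers.}
Let $\Lambda=1+\sum_{k,j}\max_t|w_{k,j,t}|$.
For $k\in[N]$, put $U_k=\Lambda\,(10q^s)^{N+1-k}$ and
$$c_k(z)=U_k\sum_{j=1}^sq^{j-1}(z_j-1),\qquad c_{N+k}(z)=c_k(z)+w_k(z),\qquad d_k=d_{N+k}=\tfrac25U_k.$$
Each of these functions of $z$ is a sum of $s$ table entries.
We call $\{1,\dots,N\}$ and $\{N+1,\dots,2N\}$ the two \emph{halves}.
Since $U_k\ge20\Lambda$, the following holds for $k\in[N]$.
\begin{enumerate}
\item[(i)] Two distinct values of $c_k$, or two distinct values of $c_{N+k}$, differ by at least $U_k-2\Lambda>2d_k$.
\item[(ii)] Whatever the arguments, the sums $c_{k+1}+\dots+c_N$ and $c_{N+k+1}+\dots+c_{2N}$ have absolute value at most $\Lambda+q^s\sum_{l>k}U_l\le\Lambda+U_k/9\le d_k/2$.
\end{enumerate}

\emph{The system.}
The variables are $x_k$ and $y_k$, with $k$ taken modulo $2N$.
The side of a variable is the parity of $k$.
For $k\notin\{N,2N\}$, the rules are
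\begin{align*}
x_k&\ge\max\{x_{k-1}-c_k(z),\ \ y_{k-1}+c_k(z)-d_k\},\\
y_k&\ge\max\{y_{k-1}+c_k(z'),\ \ x_{k-1}-c_k(z')-d_k\}.
\end{align*}
For $k\in\{N,2N\}$, they are
$$x_k\ge2\max\{x_{k-1}-c_k(z),\ y_{k-1}+c_k(z)\},\qquad y_k\ge0\cdot\max\{x_{k-1},y_{k-1}\}.$$
All rules have the form~\eqref{eq_rule}; those for $y_k$ use the negated table or the zero table.
Every variable is reachable from every other through inputs.
We take $B_0=4q^sU_1$.

\emph{If the system has a solution, the instance is positive.}
Put $\Sigma_k=x_k+y_k$.
For $k\notin\{N,2N\}$, let $c=c_k(z)$ and $c'=c_k(z')$ be the values used by the two rules.
\begin{itemize}
\item If $c<c'$, adding the first terms of the two maxima gives $\Sigma_k>\Sigma_{k-1}$.
\item If $c>c'$, adding the second terms gives $\Sigma_k\ge\Sigma_{k-1}+c-c'-2d_k>\Sigma_{k-1}$, by (i).
\item If $c=c'$, then $\Sigma_k\ge\Sigma_{k-1}$, and equality forces $y_k=y_{k-1}+c$.
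\end{itemize}
For $k\in\{N,2N\}$ we also have $\Sigma_k\ge\Sigma_{k-1}$.
Here equality forces $y_k=0$ and $x_{k-1}-c_k(z)=y_{k-1}+c_k(z)$, that is, $y_{k-1}+c_k(z)=\Sigma_{k-1}/2$.

The indices are cyclic, so all $\Sigma_k$ are equal to one number $\Sigma$.
Let $z^k$ be the tuple used by the rule for $x_k$.
Following $y$ through each half, starting from $y_0=0$ and $y_N=0$, gives
$$\sum_{k=1}^Nc_k(z^k)\ =\ \frac\Sigma2\ =\ \sum_{k=1}^Nc_k(z^{N+k})+\sum_{k=1}^Nw_k(z^{N+k}).$$
Hence the last sum is a multiple of $U_N$.
Its absolute value is less than $\Lambda<U_N$, so it is $0$.

\emph{If the instance is positive, the system has a $B_0$-tight solution.}
Let $\sum_kw_k(z^k)=0$, and use the tuple $z^k$ in all rules with index $k$ or $N+k$.
The resulting values $c_k$ have the same sum in the two halves; call it $\Sigma/2$.
For $k\in\{N,2N\}$, set $(x_k,y_k)=(\Sigma,0)$.
For the other indices, set $y_k=y_{k-1}+c_k$ and $x_k=\Sigma-y_k$.

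For $k\notin\{N,2N\}$, the difference $x_k-y_k$ is twice the sum of the remaining values $c_l$ of the same half.
By (ii), $|x_k-y_k|\le d_k$.
So the two maxima are $\max\{x_k,y_k-d_k\}=x_k$ and $\max\{y_k,x_k-d_k\}=y_k$.
For $k\in\{N,2N\}$, both terms in the maximum for $x_k$ are equal to $\Sigma/2$.
Thus all rules hold with equality.
All variables and maxima have absolute value at most $\Sigma+\Lambda\le B_0$.
\end{proof}

\section{Proof of Lemma~\ref{lm_game}}\label{pf_game}

We first record two facts about the construction.

Every cell has an \emph{address} $A'\in(\Delta\Z)^3$ whose coordinates sum to $0$, and it pays each player $k\in\{1,2,3\}$ an amount within $B$ of $A'_k$.
This address is that of its unit, or $\Delta\cdot(a,b,-a-b)$ for the cells of $G^{\mathrm{three}}$ that belong to no variable.

Every cell of a shared grid also has a \emph{type} $(j,t,\eta)$, where $j=1$ in $G^{\mathrm{three}}$.
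Its row and its column together contain the tests $(1,A'_1-B)$ and $(2,A'_2-B)$.

\begin{proof}[Proof of the first statement]
Let $\xi$ be a $B_0$-tight solution, and put $\xi_{o^i}=\xi_{\inp_i(o)}$.
Define a requirement $\lambda$ equal to $-\Omega$ on free vertices and sinks, to $c$ on a $(j,c)$-test, and to $A_{\col(u)}(u)+\xi_u$ on a reader of $u$.
We define a play $\rho_w$ from every vertex $w$.
\begin{itemize}
\item If $w=e(u)$ for a copy unit $u$, the play crosses the entry corridor and stays in the private grid, with payoff $A(u)+\xi_u(1,1,1)$ for players $1,2,3$.
\item Let $w=e(o)$ for a main unit $o$. Let $z$ be the tuple used in~\eqref{eq_rule}, let $c=c_o(z)$, and let $\tau\in[-B_0,B_0]$ be the maximum in that rule.
The play crosses the entry corridor.
It then crosses the selectors $(j,z_j)$ in $G^{\mathrm{many}}$, or goes to grid $z_1$ in $G^{\mathrm{three}}$.
It uses only the cells of $o$ of types $(j,z_j,\eta)$, with weights $(1+\eta\tau/B_0)/(2s)$.
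Players $1,2,3$ get $A(o)+(\tau+c,\ \tau-c+d_o,\ \xi_o)$.
In $G^{\mathrm{many}}$, players $j^+$ and $j^-$ get $z_j$ and $-z_j^2$.
\item From any other test, the play goes to its sink. From a free vertex, it goes to $\bot$. From a sink, it stays there.
\item From a reader, the play goes to the next vertex of the corridor, and then to the sink that pays $\Omega$ to the owner of the reader.
\end{itemize}
All these plays are $\lambda$-consistent.
For the tests of players $1,2,3$ on $\rho_{e(u)}$, this holds because the payoff is within $B$ of $A(u)$.
For the readers on it, it follows from~\eqref{eq_addr} and, for a main unit, from $\tau+c\ge\xi_{o^1}$ and $\tau-c+d_o\ge\xi_{o^2}$.
The other cases are immediate.

The profile starts with $\rho_{e(o_0)}$, and switches to $\rho_w$ whenever a player leaves the prescribed play by moving to $w$.
To prove that it is an SPE, it suffices to show that a player $k$ who deviates at a vertex $v$ gets at most $\lambda(v)$, whatever that player does afterwards.

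Suppose first that the deviation $vw$ is not the extra edge of a reader.
Then $w$ is not of the form $e(u)$.
By the rules on owners in corridors, player $k$ owns no vertex of $\rho_w$, except possibly a sink.
The play $\rho_w$ gives player $k$ the payoff $\lambda(v)$ if $v$ is a test and $w$ is its sink, and $-\Omega$ otherwise.

Suppose now that $v$ is a reader of $u$ and that $w=e(u)$.
The play $\rho_{e(u)}$ gives player $k=\col(u)$ exactly $\lambda(v)$.
It contains no reader of player $k$, since a unit only reads units of other colours.
A further deviation, at a vertex $v'$, therefore falls under the first case.
It yields at most $\lambda(v')$, and $\lambda(v')\le\lambda(v)$ because $\rho_{e(u)}$ is $\lambda$-consistent.

So the profile is an SPE.
It gives player $3$ the payoff $A_3(o_0)+\xi_{o_0}\le\Omega-1$.
\end{proof}

\begin{proof}[Proof of the second statement]
Let $\bs$ be such an SPE.
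For each unit $u$, set
$$\xi_u=\inf_h\ \mu_{\col(u)}(\out{h})-A_{\col(u)}(u),$$
where $h$ ranges over the histories ending in $e(u)$.
Call such a history \emph{low} if $\out{h}$ gives player $\col(u)$ less than $\Omega$.
Call $u$ low if it has a low history.
The infimum can then be restricted to the low histories.
By hypothesis, $o_0$ is low.

Fix a low history $h$ of a unit $u$, and let $\rho=\out{h}$.
The owner of a test or a reader can take its extra edge and then follow $\bs$. Therefore:
\begin{enumerate}
\item[(a)] if $\rho$ visits a $(j,c)$-test, then $\mu_j(\rho)\ge c$;
\item[(b)] if $\rho$ visits a reader of $u'$, then $\mu_{\col(u')}(\rho)\ge A_{\col(u')}(u')+\xi_{u'}$.
\end{enumerate}

\emph{The play $\rho$ ends in a grid.}
It does not go to the sink of the first test of $u$, which pays $\Omega$ to player $\col(u)$.
Every other way of leaving the corridor before the third test pays $-\Omega$ to the owner of the first test, contrary to (a).
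So $\rho$ visits all three tests, and $\mu_k(\rho)\ge A_k(u)-B>-\Omega$ for $k=1,2,3$.
Every sink pays $-\Omega$ to one of these three players, so $\rho$ reaches no sink.
A play that avoids sinks and grids pays $\Omega$ to everybody.
Hence $\rho$ enters a grid and stays there.

Let $x$ be an accumulation point of the average reward of $\rho$ with $x_{\col(u)}=\mu_{\col(u)}(\rho)$.
All players are inf-players, so $x\ge\mu(\rho)$.
The point $x$ is the expected cell vector under some probability distribution $\pi$ on the cells used by $\rho$.
In particular, $x_1+x_2+x_3\le3B$.
Together with the three lower bounds, this gives $x_k\le A_k(u)+5B$ for $k=1,2,3$.
Since $\Delta=10B$, it follows from (a) that
\begin{equation}\label{eq_block}
\text{$\rho$ visits no test $(k,a-B)$ with $k\in\{1,2,3\}$, $a\in\Delta\Z$ and $a>A_k(u)$.}
\end{equation}

\emph{The play $\rho$ crosses the whole entry corridor of $u$.}
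Otherwise, it moves from a reader to $e(u')$, where $u$ reads $u'$.
As it reaches no sink, it then visits the three tests of $u'$.
By~\eqref{eq_addr}, the addresses $A(u')$ and $A(u)$ are distinct.
They have the same sum, so $A_k(u')>A_k(u)$ for some $k$, contrary to~\eqref{eq_block}.

Thus $\rho$ visits the readers of that corridor.
By (b) and~\eqref{eq_addr}, every unit $u'$ read by $u$ satisfies
\begin{equation}\label{eq_read}
\xi_{u'}\le x_{\col(u')}-A_{\col(u')}(u).
\end{equation}
Since $x_{\col(u')}<\Omega$, the unit $u'$ is low.
Every unit can be reached from $o_0$ by successive readings, so all units are low.

\emph{Copy units.}
If $u=o^i$, then $\rho$ ends in the private grid of $u$.
So $(x_1,x_2,x_3)=A(u)+\tau(1,1,1)$ for some $\tau$, and~\eqref{eq_read} gives $\tau\ge\xi_{\inp_i(o)}$.
Taking the infimum over the low histories yields $\xi_{o^i}\ge\xi_{\inp_i(o)}$.

\emph{Main units: the choice of $z$.}
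Let $u=o$.
We find $z\in[q]^s$ such that, for each $j$, the cells of types $(j,z_j,\pm1)$ have total mass $1/s$ under $\pi$.
In $G^{\mathrm{three}}$, take for $z_1$ the index of the grid in which $\rho$ ends.

In $G^{\mathrm{many}}$, let $(j,z_j)$ be the selectors that $\rho$ crosses.
We use the usual variance argument.
Let $I_j$ be the indicator of the cells whose type begins with $j$, and let $t$ denote the second entry of the type.
By (a), we have $\mathbb E_\pi[stI_j]\ge z_j$ and $\mathbb E_\pi[st^2I_j]\le z_j^2$. Hence
$$0\ \le\ \mathbb E_\pi\big[s(t-z_j)^2I_j\big]\ \le\ z_j^2\,\big(s\,\mathbb E_\pi[I_j]-1\big).$$
So $\mathbb E_\pi[I_j]\ge1/s$ for all $j$.
These $s$ numbers sum to $1$, so each equals $1/s$.
The middle term therefore vanishes, which proves the claim.

\emph{Main units: the rule.}
Replace each cell in the support of $\pi$ by the cell of $o$ with the same type, and let $\tilde x$ be the new expected vector.
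With $c=c_o(z)$ and $\tau=B_0\,\mathbb E_\pi[\eta]$, we have
$$(\tilde x_1,\tilde x_2,\tilde x_3)=A(o)+(\tau+c,\ \tau-c+d_o,\ \kappa_o\tau).$$
Let $\delta$ be the mass of the cells whose address $A'$ differs from $A(o)$.
Only these cells are changed by the replacement.
By~\eqref{eq_block}, they satisfy $A'_1\le A_1(o)$ and $A'_2\le A_2(o)$, and hence $A'_3\ge A_3(o)+\Delta$.
It follows that
$$x_1\le\tilde x_1+2B\delta,\qquad x_2\le\tilde x_2+2B\delta,\qquad x_3\ge\tilde x_3+8B\delta.$$
Using~\eqref{eq_read} and $0\le\kappa_o\le2$, we obtain
$$\kappa_o\max\{\xi_{o^1}-c,\ \xi_{o^2}+c-d_o\}\ \le\ \kappa_o(\tau+2B\delta)\ \le\ x_3-A_3(o)\ =\ \mu_3(\rho)-A_3(o).$$
We know that $\xi_{o^i}\ge\xi_{\inp_i(o)}$.
So $\mu_3(\rho)-A_3(o)$ is at least the minimum over $z$ of the right-hand side of~\eqref{eq_rule}.
This holds for every low history of $o$, and hence for their infimum $\xi_o$.
The restriction of $\xi$ to the main units is thus a solution.
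\end{proof}

\section{Proof of Theorem~\ref{thm_lower}}\label{pf_lower}

\begin{proof}
\emph{Removing the payoff constraint.}
We put a variant of the classical game without SPE~\cite{SV,Concur} in front of either game of Sect.~\ref{sec_red}.
Add a new initial vertex $a$ of player $3$, a vertex $b$ of player $1$, and a sink $d$.
Add the edges $ab$, $ba$, $bd$, and an edge from $a$ to $e(o_0)$.
The edges $ab$ and $ba$ give $\Omega-1$ to player $3$ and $\Omega+2$ to player $1$.
The sink $d$ pays $\Omega+1$ to both.
All other new rewards are $0$.

Suppose that the Subset Sum instance is positive.
Let both players always stay on the cycle $ab$, and use the SPE of Lemma~\ref{lm_game} once $e(o_0)$ is entered.
By leaving the cycle, player $3$ gets at most $\Omega-1$, and player $1$ gets $\Omega+1$.
So this profile is an SPE.

Suppose that the instance is negative, and that there is an SPE.
By Lemmas~\ref{lm_system} and~\ref{lm_game}, entering $e(o_0)$ gives player $3$ exactly $\Omega$, and player $1$ at most $\Omega$.
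Consider the play prescribed after a history ending in $b$.
It does not enter $e(o_0)$, since player $1$ can secure $\Omega+1$.
It does not stay on the cycle, since player $3$ can secure $\Omega$.
So it ends in $d$.
Consequently, player $3$ always moves from $a$ to $b$.
But then player $1$ gets $\Omega+2$ by always returning to $a$, a contradiction.

The extended game thus has an SPE if and only if the instance is positive.

\emph{Choosing the parameters.}
Let $F(n,p)=np\log(1+n/p)$.
Fix a large constant $C$.
Let $n\ge n_0$ for a large constant $n_0$, let $3\le p\le n$, and put $N=\lfloor n/C\rfloor$.
\begin{itemize}
\item If $p\le4$, use $G^{\mathrm{three}}$, with $s=1$ and $q$ the largest power of two not exceeding $\sqrt n/C$.
Then $Ns\log q$ is at least a constant multiple of $n\log n$.
\item If $p\ge5$, use $G^{\mathrm{many}}$, with $s=\min\{\lfloor(p-3)/2\rfloor,\lfloor n/(2C)\rfloor\}$ and $q$ the largest power of two not exceeding $n/(Cs)$.
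Then $s$ is at least a constant multiple of $p$.
Moreover $q\ge\max\{2,n/(2Cp)\}$, so $\log q$ is at least a constant multiple of $\log(1+n/p)$.
\end{itemize}
In both cases the game has at most $p$ players and $O(n/C)$ vertices, with an absolute implied constant.
For $C$ large enough it has at most $n$ vertices, and we add copies of $\bot$ to reach exactly $n$.
Thus, for an absolute constant $\gamma>0$, every instance with at most $\gamma F(n,p)$ numbers reduces to a game with $n$ vertices and at most $p$ players.
The reduction takes time polynomial in $n$ and in the size of the instance.

\emph{Conclusion.}
Given an instance with $m$ numbers, take the least $n\ge n_0$ with $\gamma F(n,p(n))\ge m$.
Then $n=O(m)$.
The function $F$ is increasing in both arguments, and $F(2n,2p)=4F(n,p)$.
For large $m$ we have $n>n_0$, and so
$$F(n,p(n))\le4F(n-1,p(n-1))<4m/\gamma.$$
An algorithm as in the statement would decide the instance in time $2^{4cm/\gamma}$ times a polynomial in its size.
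For $c=c_0\gamma/4$, this contradicts Proposition~\ref{p_eth}.
\end{proof}

\section{Proof of Theorem~\ref{thm_np}}\label{pf_np}

\begin{proof}
\emph{Membership.}
Guess a ranking, a zone $Z$ whose basin contains $v_0$, and for each class $T$ a plan $f^T$ with a lasso family $\ell^T$.
These objects have polynomial size.
Compute the largest cycle mean $m_T$ of each graph $H_{\ell^T}$ in polynomial time~\cite{Karp}.
Then decide whether there are $\theta\in\Theta$ and a vector $x$ such that:
\begin{itemize}
\item $\theta(T)\ge m_T$ and $\theta\in P(T,f^T(w))$, for all $T$ and all $w\in\Succ(T)$;
\item $x$ is $\theta$-acceptable in $Z$, and $x^-\le x\le x^+$.
\end{itemize}
By Lemma~\ref{lm_pay}, this is a linear program of polynomial size.
By Theorem~\ref{thm_char}, it is feasible for some guess if and only if the instance is positive.

\emph{Hardness.}
Apply Lemma~\ref{lm_system} with $s=1$ and $q=2$.
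Build $G^{\mathrm{three}}$ with three sup-players, but replace the shared grids by private ones.
Each main unit $o$ is now linked to two grids $t=1,2$ of its own.
Grid $t$ has one row, two columns $\eta=\pm1$, no tests, and the cell vectors $R(o,1,t,\eta)$.

The proof of the first statement of Lemma~\ref{lm_game} is unchanged, since all plays in it have converging averages.

For the second statement, note that every grid now has two cells, and that the vector of one dominates that of the other.
For a play $\rho$ that ends in a grid, the vector $\mu(\rho)$ of limits superior is therefore itself an accumulation point of the average reward.
We take $x=\mu(\rho)$, so that $x\ge\mu(\rho)$ still holds.
The rest of the proof applies, with $\delta=0$.

The first step of Appendix~\ref{pf_lower} then yields, in polynomial time, a game that has an SPE if and only if the Subset Sum instance is positive.
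\end{proof}

\end{document}
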